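\documentclass{amsart}
\usepackage{times,amssymb}

\def\C{\mathbb C}
\def\H{\mathbb H}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PSL{\mathrm{PSL}}
\def\tm{{\tilde m}}
\def\tn{{\tilde n}}
\def\ochi{{\overline\chi}}
\def\gen#1{\langle#1\rangle}
\def\SMat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\Re{\operatorname{Re}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title{Twisted period polynomials and a difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n$ be the cusp form on $\Gamma_0(N)$ that represents the $n$th period, and let $\chi$ be a primitive character of conductor $D>1$. Fukuhara and Yang expressed the $\chi$-twisted periods of $R_n$ of suitable parity through generalized Bernoulli polynomials. We give a short proof, which rests on one residue and on the difference equation of the Bernoulli polynomials. It covers all $N$ and $D$. It also shows that when $D^2\mid N$ one coefficient of the formula can need a correction, which we evaluate.
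\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $f(z)=\sum_{r\ge1}a_f(r)e^{2\pi irz}$ be a cusp form of even weight $w+2$ on $\Gamma_0(N)$, and for a Dirichlet character $\chi$ put $f_\chi(z)=\sum_{r\ge1}\chi(r)a_f(r)e^{2\pi irz}$. Up to elementary factors, the critical values of the $L$-functions $L(f,s)$ and $L(f,\chi,s)$ of these two series are the \emph{periods} and \emph{twisted periods}
$$
r_n(f)=\int_0^{i\infty}f(z)z^n\,dz,\qquad
r_{m,\chi}(f)=\int_0^{i\infty}f_\chi(z)z^m\,dz\qquad(0\le m,n\le w).
$$
The latter are collected in the \emph{twisted period polynomial}
$$
r_\chi(f)(X)=\int_0^{i\infty}f_\chi(z)(X-z)^w\,dz.
$$
Let $R_n$ be the cusp form with $\gen{f,R_n}=r_n(f)$ for all $f$. Its periods are averages of products of two critical values over an orthogonal basis.

Kohnen and Zagier \cite{KZ} evaluated $r_m(R_n)$ in level one, for $m$ and $n$ of opposite parity, starting from a series for $R_n$ due to Cohen \cite{Cohen}. Diamantis and O'Sullivan \cite{DO} found another approach to their formula. Fukuhara and Yang treated $\Gamma_0(N)$ in \cite{FY1} and the twisted periods in \cite{FY2}. More recently, Ni and Xue \cite{NX} studied the linear independence of twisted periods in level one by means of Rankin--Cohen brackets.

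The proof in \cite{FY2} integrates Cohen's series from cusp to cusp, where summation and integration cannot always be exchanged. The matrices are therefore divided into six families, and five of the families are treated in three ranges of $m$ each. This requires the Lipschitz formula, the Fourier series of the Bernoulli functions, and several limits of Riemann sums.

In this note we integrate term by term over compact paths only. The residue of $z^{n-w-1}(X-z)^w$ at $0$ then produces, for each cusp, a step function on the upper half-plane whose values are polynomials and whose jumps are known. Near its cusp this function is periodic, so it solves the difference equation of the Bernoulli polynomials. This determines it up to one constant, and the twist removes the constants unless $D^2\mid N$. All values of $m$ are handled at once, and for $D^2\nmid N$ no infinite series has to be evaluated.

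The idea of reading a period polynomial from jumps across geodesics is due to Bringmann, Kane and Kohnen \cite{BKK}, who applied it to the cusp forms attached to closed geodesics. The work closest to ours is that of L\"obrich and Schwagenscheidt \cite{LS}. In level one, they split a locally harmonic Maass form into Eichler integrals of $R_n$ and a local polynomial involving Bernoulli polynomials. Lemmas \ref{lemma: step} and \ref{lemma: cusp} below are a polynomial-valued counterpart of that splitting, at every cusp of $\Gamma_0(N)$. Bernoulli polynomials also arise from a difference equation at the cusps in the work of Funke and Millson \cite{FM}. From \cite{KZ,FY2} we keep Cohen's series, its reflection into the lower half-plane, and the parametrization of the finite sum $G_n$ below. The proofs do not rely on any result of these papers.

\begin{Notation}
Throughout, $N\ge1$, the integer $w$ is even, $0<n<w$, and $\chi$ is a primitive character modulo $D>1$. As in \cite{FY2}, we write $\tn=w-n$ and $\tm=w-m$. With $z=x+iy$ in the upper half-plane $\H$, the Petersson product is $\gen{f,g}=\int_{\Gamma_0(N)\backslash\H}f\overline g\,y^w\,dx\,dy$. The Gauss sum is $\tau(\chi)=\sum_{h\bmod D}\chi(h)e^{2\pi ih/D}$. We write $L(\chi,s)$ for the Dirichlet $L$-function, and $L_N(\chi,s)$ for the same function without its Euler factors at the primes dividing $N$.
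\end{Notation}

\begin{Definition}
Let $B_j(X)$ be the $j$th Bernoulli polynomial, and put
$$
B_{j,\chi}(X)=D^{j-1}\sum_{h=0}^{D-1}\chi(h)B_j\bigl((h+X)/D\bigr).
$$
Let $\epsilon_1$, $\epsilon_2$, $\epsilon_3$ be $1$ if $N=1$, $(N,D)=1$, $N\mid D$, respectively, and $0$ otherwise. Put
$$
G_n(X)=\sum_{\substack{a,c,k,\ell>0,\ (a,c)=1\\ N\mid c,\ ka+\ell c=D}}
\ochi(kb+\ell d)\,(aX+\ell/D)^n(-cX+k/D)^\tn,
$$
where $b,d$ are any integers with $ad-bc=1$. Finally, put $E=0$ if $D^2\nmid N$, and
$$
E=\bigl((-1)^{n-1}+\chi(-1)\bigr)\frac{n!\,\tn!}{(w+1)!}\,\frac{D^{\tn+1}}N\,
\frac{L(\ochi,\tn+1)L_N(\ochi,n+1)}{L_N(\ochi^2,w+2)}
\quad\text{if }D^2\mid N.
$$
\end{Definition}

\begin{Theorem}\label{theorem 1}
We have
$$
r_\chi(R_n)(X)+(-1)^{n-1}\chi(-1)r_\chi(R_n)(-X)=\frac{(2i)^{w+1}}{\tau(\ochi)}Q_n(X),
$$
where
\begin{align*}
Q_n(X)&=\epsilon_1(-D)^{-\tn}\frac{B_{\tn+1,\ochi}(DX)}{\tn+1}
-D^{-n}\frac{B_{n+1,\ochi}(DX)}{n+1}\\
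&\quad+\epsilon_2(-1)^{n-1}\chi(-N)N^\tn D^nX^w\frac{B_{\tn+1,\chi}(-1/(DNX))}{\tn+1}\\
&\quad+\epsilon_3\chi(-1)D^\tn X^w\frac{B_{n+1,\chi}(-1/(DX))}{n+1}\\
&\quad+G_n(X)+(-1)^{n-1}\chi(-1)G_n(-X)+EX^w.
\end{align*}
\end{Theorem}

\begin{Remark}
Theorem 1 of \cite{FY2} is this identity without the term $EX^w$. (We refer to the arXiv text of 2009, and have not compared it with the journal version.) The two statements are identical unless $D^2\mid N$ and $\chi(-1)=(-1)^{n-1}$. In that case $E\ne0$, so the term cannot be omitted; Example 2 confirms this independently. The discrepancy comes from the computation of the coefficient of $X^w$ in \cite{FY2}, which uses integers $u,v$ with $Du-Nhv=1$ and so presupposes $(N,D)=1$.
\end{Remark}

To pass to $L$-values, put
$$
\Lambda(f,s)=\Bigl(\frac{\sqrt N}{2\pi}\Bigr)^s\Gamma(s)L(f,s),\qquad
\Lambda(f,\chi,s)=\Bigl(\frac{D\sqrt N}{2\pi}\Bigr)^s\Gamma(s)L(f,\chi,s).
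$$

\begin{Theorem}\label{theorem 2}
Let $\{f_j\}$ be an orthogonal basis of $S_{w+2}(\Gamma_0(N))$. Suppose that $0\le m\le w$ and $(-1)^{m+n+1}\chi(-1)=1$, and let $c_\tm$ be the coefficient of $X^\tm$ in $Q_n(X)$. Then
\begin{align*}
\sum_j\frac{\Lambda(f_j,\chi,m+1)\overline{\Lambda(f_j,n+1)}}{\gen{f_j,f_j}}
&=(-D)^{m+1}(i\sqrt N)^{m+n+2}r_{m,\chi}(R_n)\\
&=-\frac{(2i)^{w+1}D^{m+1}(i\sqrt N)^{m+n+2}}{2\binom wm\tau(\ochi)}\,c_\tm.
\end{align*}
\end{Theorem}

Expanding $c_\tm$ by the binomial theorem gives Theorem 2 of \cite{FY2}, where the factor $N^{(n+1)/2}$ should read $N^{(m+n+2)/2}$. The number $E$ affects only $m=0$.

\section{Examples}

In both examples $w=4$, $n=2$ and $\chi=\left(\frac{-3}\cdot\right)$, so that $B_{3,\chi}(X)=\frac23-X^2$. The sum $G_2$ is empty in both. We write $\rho(g)$ for the even part of $\int_0^{i\infty}g(z)(X-z)^4\,dz$. Nothing in this section is used in the proofs.

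\subsection{Example 1}
Let $N=3$. The space $S_6(\Gamma_0(3))$ is spanned by the newform $f=\eta(z)^6\eta(3z)^6$, which has $a_f(3)=9$. Here $E=0$ and $Q_2(X)=-2X^4+\frac23X^2-\frac2{81}$. Hence $\rho(f_\chi)$ is a multiple of $81X^4-27X^2+1$.

\subsection{Example 2}
Let $N=9$. Then $Q_2(X)=EX^4+\frac13X^2-\frac2{81}$, and $L(\chi,3)=4\pi^3/(81\sqrt3)$ gives
$$
E=-\frac15\cdot\frac{L(\chi,3)^2}{(1-3^{-6})\zeta(6)}=-\frac2{13}.
$$
This value can be found in a second way. The space $S_6(\Gamma_0(9))$ has the basis $f(z)$, $f(3z)$, $f_\chi(z)$, and the twists of these forms are $f_\chi$, $0$ and $g=f(z)-9f(3z)$. By the untwisted formula \cite[Theorem 1.1]{FY1} in level $3$, the polynomial $\rho(f)$ is a multiple of $9X^4-13X^2+1$. Since $r_m(g)=(1-3^{1-m})r_m(f)$, the polynomial $\rho(g)$ is a multiple of $243X^4+117X^2-13$. Every combination $c_4X^4+c_2X^2+c_0$ of $\rho(f_\chi)$ and $\rho(g)$ therefore satisfies
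$$
13c_4+72c_2+891c_0=0.
$$
For $Q_2$ this reads $13E+24-22=0$, which again gives $E=-2/13$.

\section{Proof of Theorems}

\subsection{Preliminary}
Matrices are taken up to sign, and $\Gamma$ is the image of $\Gamma_0(N)$ in $\PSL(2,\Z)$. Let $T=\SMat1101$, $S=\SMat0{-1}10$ and $C=(-1)^n2\pi i\binom wn$. For $\gamma=\SMat abcd\in\PSL(2,\Z)$ put
\begin{gather*}
\phi_\gamma(z)=(az+b)^{-\tn-1}(cz+d)^{-n-1},\qquad
\omega_\gamma=C^{-1}\phi_\gamma(z)(X-z)^w\,dz,\\
P_\gamma(X)=(aX+b)^n(cX+d)^\tn.
\end{gather*}
If $F(z;X)$ is a function or differential in $z$ whose values are polynomials in $X$ of degree at most $w$, we set
$$
(F|\gamma)(z;X)=(cX+d)^wF(\gamma z;\gamma X).
$$
We often omit $X$ from the notation. Writing $I$ for the identity matrix, we have $P_\gamma=P_I|\gamma$ and $\omega_\gamma=\omega_I|\gamma$. The constant $C$ is chosen so that the integral of $\omega_I$ once around $0$ is $P_I=X^n$.

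We begin with Cohen's series \cite{Cohen,KZ}, and include the standard proof.

\begin{Lemma}\label{lemma: Rn}
The series $\sum_{\gamma\in\PSL(2,\Z)}|\phi_\gamma(z)|$ converges locally uniformly on $\C\setminus\R$. On $\H$ we have $R_n=(2i)^{w+1}C^{-1}\sum_{\gamma\in\Gamma}\phi_\gamma$.
\end{Lemma}

\begin{proof}
For $|x|\le A$ and $|y|\ge1/A$ we have
$$
|\phi_\gamma(z)|\ll_A|\phi_\gamma(i)|=|\gamma i|^{-\tn-1}|ci+d|^{-w-2}.
$$
For a fixed lower row, the points $\gamma i$ are the integer translates of one point. Those with $|\gamma i|\ge1$ thus contribute $O(|ci+d|^{-w-2})$, which is summable over $(c,d)$. The terms with $|\gamma i|<1$ are treated in the same way with the rows exchanged. Each term tends to $0$ as $y\to\infty$, hence so does the sum over any coset $\Gamma\sigma$. Therefore $F=\sum_{\gamma\in\Gamma}\phi_\gamma$ is a cusp form of weight $w+2$.

For a cusp form $f$, unfolding and passing to polar coordinates gives
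$$
\gen{f,F}=\int_\H f(z)\overline z^{\,-\tn-1}y^w\,dx\,dy
=\int_0^\pi e^{i(\tn-n)v}\sin^wv\int_0^{e^{iv}\infty}f(z)z^n\,dz\,dv.
$$
The integral converges absolutely: on $|z|\ge1$ we use $f\ll y^{-w/2-1}e^{-y}$, and $z\mapsto-1/z$ turns the rest into an integral of the same kind. By Cauchy's theorem the inner integral is $r_n(f)$. Expanding $\sin^wv$ in exponentials, we see that the remaining factor is the real number $(-1)^n\pi(2i)^{-w}\binom wn=(2i)^{-w-1}C$.
\end{proof}

We define $R_n$ on the lower half-plane by the same series. The involution $\gamma\mapsto\gamma^*=\SMat a{-b}{-c}d$ of $\Gamma$ shows that $R_n(-z)=(-1)^{n-1}R_n(z)$. Thus the $\Gamma$-invariant differential
$$
\omega=\sum_{\gamma\in\Gamma}\omega_\gamma=(2i)^{-w-1}R_n(z)(X-z)^w\,dz
$$
decays exponentially at every cusp, along the geodesics of either half-plane. For $\alpha\in\Q$ put $\Pi_\alpha(X)=\int_{\alpha-i\infty}^{\alpha+i\infty}\omega$. Reflecting the lower half of the path, we find that $(2i)^{w+1}\Pi_\alpha(X+\alpha)$ equals
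$$
\int_0^{i\infty}R_n(z+\alpha)(X-z)^w\,dz+(-1)^{n-1}\int_0^{i\infty}R_n(z-\alpha)(-X-z)^w\,dz.
$$
From now on $h$ runs over a reduced system of residues modulo $D$. Since $\chi$ is primitive, $\sum_h\ochi(h)f(z+h/D)=\tau(\ochi)f_\chi(z)$. Theorem \ref{theorem 1} is therefore equivalent to
\begin{equation}\label{eq: goal}
\sum_h\ochi(h)\,\Pi_{h/D}(X+h/D)=Q_n(X).
\end{equation}

\subsection{Step functions}
The \emph{wall} of $\gamma\in\PSL(2,\Z)$ is the geodesic $\Re\gamma z=0$ in $\H$. If $ac\ne0$, it is the semicircle with ends $-b/a$ and $-d/c$, of radius $1/|2ac|$. Otherwise $\gamma$ is $T^{-k}$ or $ST^{-k}$ for an integer $k$, and its wall is the line $x=k$. A compact subset of $\H$ meets only finitely many walls. Let $\H'$ be the complement of the walls in $\H$. Put $\theta(z)=1$ if $\Re z>0$, and $\theta(z)=0$ otherwise.

\begin{Lemma}\label{lemma: step}
For $\alpha\in\Q\cup\{\infty\}$ there are functions $\Phi_\alpha$ on $\H'$, whose values are polynomials of degree at most $w$, such that
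\begin{enumerate}
\item[(a)] $\Phi_{\gamma\alpha}|\gamma=\Phi_\alpha$ for $\gamma\in\Gamma$;
\item[(b)] $\Phi_\infty(z)-\Phi_\alpha(z)=\Pi_\alpha$ for $\alpha\in\Q$ and $z\in\H'$;
\item[(c)] $\Phi_\alpha(z_2)-\Phi_\alpha(z_1)=\sum_{\gamma\in\Gamma}\bigl(\theta(\gamma z_2)-\theta(\gamma z_1)\bigr)P_\gamma$ for $z_1,z_2\in\H'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\psi(z)=\int_{\overline z}^z\omega_I$, taken along the shorter arc of the circle with center $0$. Define
\begin{equation}\label{eq: Phi}
\Phi_\alpha(z)=\sum_{\gamma\in\Gamma}(\psi|\gamma)(z)+\int_z^\alpha\omega+\int_\alpha^{\overline z}\omega,
\end{equation}
where the two paths are geodesics in the upper and the lower half-plane. To see that the series converges, write
$$
(\psi|\gamma)(z)=C^{-1}\int_{\overline{\gamma z}}^{\gamma z}u^{-\tn-1}
\Bigl(\frac{X-z}{cz+d}+(\gamma z-u)(cX+d)\Bigr)^w\,du.
$$
The arc has length at most $\pi y|cz+d|^{-2}$, so the expression in parentheses is $O(|cz+d|^{-1})$ on it. Hence
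$$
(\psi|\gamma)(z)\ll|\gamma z|^{-\tn-1}|cz+d|^{-w-2}=|\phi_\gamma(z)|,
$$
uniformly while $(z,X)$ stays in a compact subset of $\H\times\C$, and Lemma \ref{lemma: Rn} applies.

Property (a) holds because $\omega$ and the series are $\Gamma$-invariant, and (b) is Cauchy's theorem in each half-plane. For (c), consider the closed path $\overline z_2\to z_2\to z_1\to\overline z_1\to\overline z_2$ formed by the two arcs and a path in each half-plane. Counting its crossings of the positive real axis, we see that it winds $\theta(z_2)-\theta(z_1)$ times around $0$. Thus
$$
\psi(z_2)-\psi(z_1)+\int_{z_2}^{z_1}\omega_I+\int_{\overline z_1}^{\overline z_2}\omega_I
=\bigl(\theta(z_2)-\theta(z_1)\bigr)P_I.
$$
Apply $|\gamma$ and sum over $\gamma\in\Gamma$. The two integrals are over compact paths in $\C\setminus\R$, so they may be summed term by term, and (c) follows.
\end{proof}

\subsection{The difference equation at a cusp}
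Put $\beta_j(X)=B_{j+1}(X)/(j+1)$. The only properties of these polynomials that we need are
$$
\beta_j(X+1)-\beta_j(X)=X^j,\qquad\int_0^1\beta_j(x)\,dx=0.
$$
Write a cusp $\alpha$ as $\sigma\infty$ with $\sigma=\SMat{*}{*}qe\in\PSL(2,\Z)$. The entry $e$ may be changed by multiples of $q$, and when $(N,q)=1$ we choose it divisible by $N$. Let $\delta_\infty$ and $\delta_0$ be $1$ if $N\mid q$ and $(N,q)=1$, respectively, and $0$ otherwise.

\begin{Lemma}\label{lemma: cusp}
There is a number $\kappa(\alpha)$, depending only on the orbit $\Gamma\alpha$, such that for $x\notin\Z$ and $y\ge1$
$$
(\Phi_\alpha|\sigma)(x+iy)=\kappa(\alpha)-\delta_\infty\,\beta_n\bigl(X-\lfloor x\rfloor\bigr)
+\delta_0(-1)^nN^\tn\beta_\tn\Bigl(\frac XN-\Bigl\lfloor\frac xN\Bigr\rfloor\Bigr).
$$
\end{Lemma}

\begin{proof}
The function $\Phi_\alpha|\sigma$ satisfies (c) with $\Gamma\sigma$ in place of $\Gamma$. Only the walls of $T^{-k}$ and $ST^{-k}$ reach the region $y\ge1$. We have $T^{-k}\in\Gamma\sigma$ exactly when $N\mid q$. We have $ST^{-k}\in\Gamma\sigma$ exactly when $N\mid e+kq$, that is, when $(N,q)=1$ and $N\mid k$. As $x$ increases through $k$, these matrices contribute the jumps $(X-k)^n$ and $-(-1)^n(X-k)^\tn$, respectively.

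The two Bernoulli terms have the same jumps. Subtracting them from $\Phi_\alpha|\sigma$ therefore leaves a polynomial $\kappa$ in $X$ that does not depend on $z$. The Bernoulli terms are invariant under $(z,X)\mapsto(z+N,X+N)$. By (a) the same is true of $\Phi_\alpha|\sigma$, because $\sigma T^N\sigma^{-1}$ lies in $\Gamma$ and fixes $\alpha$. So $\kappa$ is a periodic polynomial, and hence a constant. Setting $X=x$ and averaging gives
\begin{equation}\label{eq: mean}
\kappa=\frac1N\int_0^N(\Phi_\alpha|\sigma)(x+i;x)\,dx.
\end{equation}
By (a), this mean is unchanged when $(\alpha,\sigma)$ is replaced by $(\gamma\alpha,\gamma\sigma T^k)$ with $\gamma\in\Gamma$ and $k\in\Z$.
\end{proof}

The next two subsections show that
\begin{equation}\label{eq: E}
-D^w\sum_h\ochi(h)\kappa(h/D)=E.
\end{equation}
For $\alpha=h/D$ we have $\sigma=\SMat h{*}De$ with $he\equiv1\pmod D$. A cusp $a/c=\gamma\infty$ lies in $\Gamma\alpha$ if and only if $\gamma T^k\sigma^{-1}\in\Gamma$ for some $k$. The lower left entry of this matrix is $ce-Dd-kcD$, so the condition is the usual one (compare \cite[\S2.2]{Cremona}):
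\begin{equation}\label{eq: equivalence}
ce\equiv Dd\pmod{(cD,N)}.
\end{equation}

\subsection{Case $D^2\nmid N$}
Choose a prime $p\mid D$ such that $(D^2,N)$ divides $D^2/p$. Since $\chi$ is primitive, there is an integer $u\equiv1\pmod{D/p}$, prime to $D$, with $\chi(u)\ne1$. By \eqref{eq: equivalence} with $c=D$, the cusps $uh/D$ and $h/D$ are equivalent. The substitution $h\mapsto uh$ now shows that the sum in \eqref{eq: E} equals $\ochi(u)$ times itself. Hence it is $0$.

\subsection{Case $D^2\mid N$}
Only in this case do we need the value of $\kappa$. We compute the mean \eqref{eq: mean} by unfolding, as Zagier \cite{Zagier} did for sums of powers of quadratic polynomials.

\begin{Lemma}\label{lemma: kappa}
Let $M$ be the least positive integer with $\sigma T^M\sigma^{-1}\in\Gamma$. Then, with fractions in lowest terms,
$$
\kappa(\alpha)=\frac{(-1)^n\,n!\,\tn!}{(w+1)!\,M}\sum_{a/c\in\Gamma\alpha,\ ac\ne0}\frac1{a^{\tn+1}c^{n+1}}.
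$$
\end{Lemma}

\begin{proof}
Insert \eqref{eq: Phi} in \eqref{eq: mean}, where we may average over $[0,M]$. The two integrals become integrals of $\omega|\sigma$ over the rays $x+iv$, $|v|\ge1$. There the polynomial factor is $(-iv)^w$, which does not depend on $x$. A cusp form has mean zero on horizontal lines, so these integrals contribute nothing. The series unfolds to
$$
\kappa(\alpha)=\frac1M\sum_{\gamma\in\Gamma\sigma/\gen{T^M}}\int_\R(\psi|\gamma)(x+i;x)\,dx,
$$
and $\gamma\mapsto a/c$ identifies the index set with $\Gamma\alpha$. By the same count of crossings as in Lemma \ref{lemma: step}, replacing the path of $\psi|\gamma$ by the vertical segment gives, for almost all $x$,
$$
(\psi|\gamma)(x+i;x)=\frac iC\int_{-1}^1\phi_\gamma(x+iv)(-iv)^w\,dv
+\bigl(\theta(\gamma(x+i))-\theta(\gamma x)\bigr)P_\gamma(x).
$$
The poles of $\phi_\gamma$ are real and of order at most $w$, and $\phi_\gamma(z)=O(|z|^{-2})$ at infinity. So the integrand is $O((1+x^2)^{-1})$, and $\int_\R\phi_\gamma(x+iv)\,dx=0$ for $v\ne0$. By Fubini's theorem the first term has integral $0$ over $\R$.

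In the second term, the coefficient of $P_\gamma(x)$ is the sign of $ac$ if $ac\ne0$ and $x$ lies between $-d/c$ and $-b/a=-d/c+1/(ac)$. Otherwise it is $0$. For $ac\neq0$ we are left with the beta integral
$$
\int_{-d/c}^{-b/a}(ax+b)^n(cx+d)^\tn\,dx=\frac{(-1)^n\,n!\,\tn!}{(w+1)!\,a^{\tn+1}c^{n+1}},
$$
and the lemma follows.
\end{proof}

For $\alpha=h/D$ we have $M=N/D^2$. Condition \eqref{eq: equivalence} forces $c=Dc'$, and then reads $c'e\equiv d\pmod{(c'D,N/D)}$. Every prime factor of $N$ divides $N/D$, and $(c',d)=1$, so this requires $(c',N)=1$. The modulus is then $D$, and the congruence says that $h\equiv ac'\pmod D$. The left side of \eqref{eq: E} is therefore
$$
(-1)^{n-1}\frac{n!\,\tn!}{(w+1)!}\,\frac{D^{\tn+1}}N
\sum_{\substack{a\ne0,\ c'>0\\(c',aN)=1}}\frac{\ochi(ac')}{a^{\tn+1}(c')^{n+1}}.
$$
Extracting the greatest common divisor in the product $L(\ochi,\tn+1)L_N(\ochi,n+1)$ shows that the terms with $a>0$ add up to this product divided by $L_N(\ochi^2,w+2)$. The terms with $a<0$ give $(-1)^{n-1}\chi(-1)$ times as much. This proves \eqref{eq: E}.

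\subsection{Proof of Theorem \ref{theorem 1}}
Let $\alpha=h/D$, let $\sigma$ be as above, and put $t=-e/D$. Then
$$
\sigma^{-1}(\alpha+Z)=t-1/(D^2Z).
$$
For large $y$, take $z_2=\alpha+iy$ and $z_1=\alpha+i/(D^2y)=\sigma(t+iy)$. Since $D>1$, neither $\alpha$ nor $t$ is an integer, so both points lie in $\H'$. Parts (b) and (c) of Lemma \ref{lemma: step} give
\begin{equation}\label{eq: three}
\Pi_\alpha=\Phi_\infty(z_2)-\Phi_\alpha(z_1)
+\sum_{\gamma\in\Gamma}\bigl(\theta(\gamma z_1)-\theta(\gamma z_2)\bigr)P_\gamma.
\end{equation}
We evaluate this at $X+\alpha$, multiply by $\ochi(h)$, and sum over $h$.

By Lemma \ref{lemma: cusp}, with $\{\cdot\}$ denoting the fractional part, the first two terms are
\begin{align*}
\Phi_\infty(z_2;X+\alpha)&=\kappa(\infty)-\beta_n(\{\alpha\}+X)+\epsilon_1(-1)^n\beta_\tn(\{\alpha\}+X),\\
-\Phi_\alpha(z_1;X+\alpha)&=(DX)^w\Bigl(-\kappa(\alpha)+\epsilon_3\,\beta_n\Bigl(\{t\}-\frac1{D^2X}\Bigr)\\
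&\hspace{6em}-\epsilon_2(-1)^nN^\tn\beta_\tn\Bigl(\Bigl\{\frac tN\Bigr\}-\frac1{ND^2X}\Bigr)\Bigr).
\end{align*}
In the sum over $h$, the constant $\kappa(\infty)$ drops out, and $\kappa(\alpha)$ yields $EX^w$ by \eqref{eq: E}. The other four terms yield the four Bernoulli terms of $Q_n$. Indeed, by definition
$$
\sum_{r\bmod D}\chi(r)\beta_j(\{r/D\}+Y)=D^{-j}\frac{B_{j+1,\chi}(DY)}{j+1},
$$
and likewise for $\ochi$. In the first line we take $r=h$. In the $\epsilon_3$ term we take $r=-e$, so that $\ochi(h)=\chi(-1)\chi(r)$. In the $\epsilon_2$ term we take $r=-e/N$, so that $\ochi(h)=\chi(-N)\chi(r)$.

It remains to treat the sum in \eqref{eq: three}. For $v>0$, the number $\Re\gamma(\alpha+iv)$ has the sign of $(a\alpha+b)(c\alpha+d)+acv^2$. It changes sign exactly when $ac(a\alpha+b)(c\alpha+d)<0$.

Consider first the matrices of this kind with $ac<0$, and rename their entries as $\gamma=\SMat a{-b}{-c}d$ with $a,c>0$. Put $\ell=ah-bD$ and $k=dD-ch$, or equivalently
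$$
ka+\ell c=D,\qquad kb+\ell d=h.
$$
The sign condition is $k\ell>0$, which means $k,\ell>0$. There are thus finitely many such $\gamma$, and for large $y$ each contributes
$$
P_\gamma(X+\alpha)=(aX+\ell/D)^n(-cX+k/D)^\tn.
$$
Conversely, a quadruple $(a,c,k,\ell)$ in $G_n$ determines $(b,d)$ up to multiples of $(a,c)$, which shift $kb+\ell d$ by multiples of $D$. So each quadruple with $\ochi(kb+\ell d)\ne0$ comes from exactly one pair $(h,\gamma)$, and the total is $G_n(X)$.

The matrices with $ac>0$ are obtained from these by $(h,\gamma)\mapsto(-h,\gamma^*)$. This reverses the direction of the sign change, and $P_{\gamma^*}(X-\alpha)=(-1)^nP_\gamma(-X+\alpha)$. Their total is therefore $(-1)^{n-1}\chi(-1)G_n(-X)$. This proves \eqref{eq: goal}. \qed

\subsection{Proof of Theorem \ref{theorem 2}}
The definition of $R_n$ gives $R_n=\sum_j\overline{r_n(f_j)}f_j/\gen{f_j,f_j}$. The first equality follows on applying $r_{m,\chi}$, since
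$$
\Lambda(f,n+1)=(-i\sqrt N)^{n+1}r_n(f),\qquad
\Lambda(f,\chi,m+1)=(-iD\sqrt N)^{m+1}r_{m,\chi}(f).
$$
Under the parity condition, the coefficient of $X^\tm$ on the left side of Theorem \ref{theorem 1} is $2(-1)^m\binom wm r_{m,\chi}(R_n)$. This gives the second equality. \qed

\end{document}
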